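\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{{/\!/}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hl}{{\widehat\lambda}}
\newcommand{\tm}{\widetilde{\mathfrak m}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

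\begin{document}
\title{Reeder parameters and extended quotients:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Baum and Plymen showed that the Reeder parameters of a Bernstein component in the principal series of a split $p$-adic group with connected centre correspond canonically to the points of an extended quotient of the second kind. We give a short, case-free proof, starting from the classical Springer correspondence for connected groups. The bijection is given by a single formula. No Hecke algebras, isogenies, cocycles or Green functions are needed, and neither is any hypothesis on the centre or the residual characteristic.
\end{abstract}

\section{Introduction}

Reeder parameters extend the Kazhdan--Lusztig parameters from the Iwahori-spherical representations of a split $p$-adic group to its whole principal series. Their geometric structure was described by Aubert, Baum and Plymen \cite[Theorem 4.1]{ABP}. \emph{The Reeder parameters attached to a point $\fs$ of the Bernstein spectrum correspond canonically to the points of the extended quotient $(T\q W^\fs)_2$.} The purpose of this article is to give a short proof of that theorem.

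A point $t$ of the dual torus $T$ determines a reductive group $M$, in general disconnected, whose Weyl group is the isotropy group $W^\fs(t)$. We work throughout with the disconnected flag variety $X=M/B$, where $B$ is a Borel subgroup of the identity component. The parameters over $t$ turn out to be pairs $(x,\rho)$, with $x$ nilpotent and $\rho$ a representation of $A_x=\pi_0(Z_M(x))$. The bijection is then
\[
(x,\rho)\longmapsto \varepsilon\otimes\Hom_{A_x}\bigl(\rho,H^{\rm top}(X_x)\bigr),
\]
where $X_x\subset X$ is the Springer fibre and $\varepsilon$ is a sign character.

We fix notation in \S2 and \S3. The proof occupies \S4, and \S5 contains two examples.

\medskip

The original proof passes from the identity component of $M$ to $M$ by Clifford theory. It compares the resulting cocycles with those of tempered Hecke algebra modules, and it relies on Reeder's analysis of isogenies \cite{R}. The shortest later proof known to us is that of Aubert, Baum, Plymen and Solleveld \cite[\S4]{ABPS1}; see \cite{ABPS2} for disconnected centre. It combines three quoted results: Kato's classification of the representations of affine Weyl groups \cite[Theorem 4.1]{Kato}, Reeder's comparison of varieties of Borel subgroups \cite[Lemma 4.4.1]{R}, and a property of Springer fibres taken from the theory of Green functions \cite{Sh}. We assume none of these. The lemmas of \S4 take their place and are proved in full.

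Several ideas in those lemmas are borrowed. The formula above is of the same kind as Kato's. Springer correspondences for disconnected groups appear in \cite[Appendix]{BEG}, \cite{AMS} and \cite{DS}, and the last of these also works directly with the disconnected group. Lemma~\ref{lem:fixed} uses the decomposition of De Concini, Lusztig and Procesi \cite{DLP}, and is close to Springer's purity theorem \cite{Sp}. Lemmas~\ref{lem:orth} and~\ref{lem:top} are known results, see \cite[\S24]{Lu2}, and in deducing the second from the first we follow the strategy of Achar \cite[\S5]{A}. Achar obtains the first from Braden's hyperbolic localization. We replace that theorem by Artin vanishing and a comparison of degrees, an argument which we have not seen elsewhere.

\section{Extended quotients}

Let a finite group $\Gamma$ act on a complex torus $T$, with isotropy groups $\Gamma(t)$.

\begin{defn}
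The extended quotients of the first and second kind are
\begin{align*}
T\q\Gamma&=\{(t,w): t\in T,\ w\in\Gamma(t)\}/\Gamma,\\
(T\q\Gamma)_2&=\{(t,\tau): t\in T,\ \tau\in\Irr\Gamma(t)\}/\Gamma,
\end{align*}
where $\Gamma$ acts on the second coordinates by conjugation.
\end{defn}

Both sets project to $T/\Gamma$. Over the orbit of $t$, the first has the conjugacy classes of $\Gamma(t)$ as its fibre and the second has $\Irr\Gamma(t)$. These fibres have the same size, so there is a non-canonical bijection
\begin{equation}\label{eq:kinds}
T\q\Gamma\simeq(T\q\Gamma)_2
\end{equation}
over $T/\Gamma$.

\section{The parameters for the principal series}

Let $F$ be a non-archimedean local field, with Weil group $\cW_F$, inertia group $I_F$ and a fixed Frobenius element $\Frob$. Let $\mathcal G$ be a split connected reductive group over $F$, with split maximal torus $\mathcal T$. Write $G\supset T$ for the complex dual groups and $W=N_G(T)/T$. All homology and cohomology has complex coefficients.

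An $L$-parameter is a continuous homomorphism
\[
\Phi\colon\cW_F\times\SL(2,\C)\to G,
\]
algebraic on $\SL(2,\C)$, which takes $\cW_F$ to semisimple elements. Let $B_2\subset\SL(2,\C)$ be the upper triangular subgroup. The centralizer $G_\Phi$ of the image of $\Phi$ acts on the variety $\bB^\Phi$ of Borel subgroups of $G$ that contain $\Phi(\cW_F\times B_2)$.

\begin{defn}
A Reeder parameter is a pair $(\Phi,\rho)$, where $\rho$ is an irreducible representation of $\pi_0(G_\Phi)$ occurring in $H_*(\bB^\Phi)$. In particular $\bB^\Phi$ is non-empty.
\end{defn}

Fix a point $\fs=[\mathcal T,\chi]_{\mathcal G}$ of the Bernstein spectrum. Class field theory turns the restriction of $\chi$ to the maximal compact subgroup of $\mathcal T$ into a homomorphism $\hl\colon I_F^{\rm ab}\to T$. Here $I_F^{\rm ab}$ is the image of $I_F$ in $\cW_F^{\rm ab}=I_F^{\rm ab}\times\langle\Frob\rangle$. The group $W^\fs$ is the stabilizer of $\hl$ in $W$. We write $\fQ(G)_\hl$ for the set of $G$-conjugacy classes of Reeder parameters which have a representative restricting to $\hl$ on $I_F$.

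In \cite{ABP} the centre of $\mathcal G$ is connected and the residual characteristic is restricted. In that case $W^\fs$ is the Weyl group of the connected group $Z_G(\hl)$. We shall not need these hypotheses.

For $t\in T$, let $\phi_t\colon\cW_F\to T$ be the homomorphism which is $\hl$ on inertia and sends $\Frob$ to $t$. Put
\[
M=M_t=Z_G(\phi_t(\cW_F)).
\]
This is a reductive group, $T$ is a maximal torus of its identity component $M^0$, and
\begin{equation}\label{eq:WM}
W_M:=N_M(T)/T=W^\fs(t),
\end{equation}
since each side is the stabilizer of $\phi_t$ in $W$. The $L$-parameters extending $\phi_t$ are the products $\Phi=\phi_t\cdot\gamma$, where $\gamma\colon\SL(2,\C)\to M$ is an algebraic homomorphism. For these, $G_\Phi=Z_M(\gamma)$.

Let $\fm$ be the Lie algebra of $M$ and $\cN\subset\fm$ its nilpotent cone. Attach to $\gamma$ the element $x=d\gamma\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\cN$. By the theorems of Jacobson--Morozov and Kostant \cite[\S3.7]{CG}, every $x\in\cN$ arises in this way, and the unipotent radical $U_x$ of $Z_{M^0}(x)$ permutes the $\gamma$ with a given $x$ simply transitively. Hence $Z_M(x)=Z_M(\gamma)\ltimes U_x$, and
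\[
A_x:=\pi_0(Z_M(x))=\pi_0(G_\Phi).
\]
So the $M$-conjugacy classes of pairs $(\gamma,\rho)$ and of pairs $(x,\rho)$, with $\rho\in\Irr A_x$, are the same.

\section{Main result}

\begin{thm}\label{thm:main}
The sets $(T\q W^\fs)_2$ and $\fQ(G)_\hl$ are in canonical bijection. Consequently there is also a bijection $T\q W^\fs\simeq\fQ(G)_\hl$.
\end{thm}

We prove the theorem one point $t$ at a time. Choose a Borel subgroup $B\supset T$ of $M^0$, with Lie algebra $\fb$, and for $x\in\cN$ put
\[
X=M/B,\qquad X_x=\{mB\in X: x\in\Ad(m)\fb\},
\]
\[
\nu=\dim X,\qquad d(x)=2\nu-\dim(M\cdot x).
\]
The plan is to show that the same irreducible representations of $A_x$ occur in each of
\[
H_*(\bB^\Phi),\qquad H_*(X^{\gamma(B_2)}),\qquad H^*(X_x),\qquad H^{d(x)}(X_x).
\]
The three comparisons are Lemmas~\ref{lem:reduce}, \ref{lem:fixed} and~\ref{lem:top}. Lemma~\ref{lem:springer} shows that the last space accounts exactly for $\Irr W_M$.

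Besides the structure theory of reductive groups and the formalism of perverse sheaves, we use Theorem~\ref{thm:BM} below and the following three facts.
\begin{enumerate}
\item[(A)] In a connected solvable linear algebraic group, a subgroup consisting of semisimple elements lies in a maximal torus and has connected centralizer \cite[Theorem 10.6]{Bo}.
\item[(B)] The $i$-th cohomology of a complex projective variety has weights at most $i$ \cite[8.2.4]{De}.
\item[(C)] If $f$ is an affine morphism and $\cF$ is perverse, then $Rf_!\cF$ lies in perverse degrees $\geq0$. This is Artin vanishing \cite[4.1.2]{BBD}.
\end{enumerate}

\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item[\rm(1)] Each class in $\fQ(G)_\hl$ has a representative with $\Phi=\phi_t\cdot\gamma$, and it determines $t\in T$ up to $W^\fs$.
\item[\rm(2)] For such $\Phi$, the $G_\Phi$-space $\bB^\Phi$ is a disjoint union of one or more copies of the fixed set $X^{\gamma(B_2)}$.
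\end{enumerate}
\end{lem}

\begin{proof}
(1) Two $T$-valued homomorphisms $\phi$ and $\phi'=g\phi g^{-1}$ are conjugate under $W$, because $T$ and $gTg^{-1}$ are both maximal tori of $Z_G(\phi')^0$. Since $\bB^\Phi$ is non-empty, (A) lets us conjugate $\Phi(\cW_F)$ into $T$. The restriction to inertia is then $W$-conjugate to $\hl$, so we can make it equal to $\hl$. Now $\Phi|_{\cW_F}=\phi_t$ for some $t$. If $\phi_t$ and $\phi_{t'}$ are conjugate, they are conjugate by some $w\in W$, and this $w$ fixes $\hl$ and sends $t$ to $t'$.

(2) Let $B'$ be a Borel subgroup of $G$ containing $\phi_t(\cW_F)$. By (A), this group lies in a maximal torus of $B'$, which is then a maximal torus of $M^0$. So $B'$ is $M^0$-conjugate to one of the finitely many Borel subgroups containing $T$. If $B'\supset T$, its stabilizer $M\cap B'$ is connected by (A). It is solvable and contains one root group from each pair of opposite roots of $M^0$, so it is a Borel subgroup of $M^0$. Thus the Borel subgroups containing $\phi_t(\cW_F)$ form finitely many $M$-orbits, each isomorphic to $X$ and therefore closed. Now take fixed points of $\gamma(B_2)$.
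\end{proof}

\begin{lem}\label{lem:fixed}
As ungraded representations of $A_x$,
\[
H_*(X^{\gamma(B_2)})\simeq H^*(X_x).
\]
\end{lem}

\begin{proof}
The cocharacter $h(s)=\gamma(\mathrm{diag}(s,s^{-1}))$ defines a grading $\fm=\bigoplus\fm_i$ with $x\in\fm_2$. It preserves $X_x$, and $X^{\gamma(B_2)}$ is the fixed set $X_x^h$. Let $P^0\subset M^0$ be the parabolic subgroup with Lie algebra $\fm_{\geq0}$, and put $P=Z_M(\gamma)P^0$. By the Bruhat decomposition, $P$ has finitely many orbits $Y$ on $X$. For each of them $Y^h$ is projective, and the action of $h$ extends to a morphism $\C\times Y\to Y$ in which $0$ retracts $Y$ onto $Y^h$. The closed $h$-stable subset $Y_x=Y\cap X_x$ therefore deformation retracts onto the projective variety $Y_x^h$.

Moreover $Y_x$ is smooth. Indeed, the set
\[
\{(y,mB)\in\fm_{\geq2}\times Y: y\in\Ad(m)\fb\}
\]
is a $P$-homogeneous vector bundle over $Y$, hence smooth, and $Y_x$ is the fibre over $x$ of its $P$-equivariant projection to $\fm_{\geq2}$. The orbit $P\cdot x$ is open in $\fm_{\geq2}$, because $[\fm_{\geq0},x]=\fm_{\geq2}$. By generic smoothness, the fibre over $x$ is smooth.

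By the retraction and (B), $H^i(Y_x)$ has weights $\leq i$ for every $i$. By Poincar\'e duality, $H^i_c(Y_x)$ has weights $\geq i$. Now build up $X_x$ by adding the pieces $Y_x$ in order of increasing $\dim Y$. The union $Z$ of the pieces preceding $Y_x$ is projective, so the connecting map $H^i(Z)\to H_c^{i+1}(Y_x)$ goes from weights $\leq i$ to weights $\geq i+1$ and must vanish. All the pieces are stable under $Z_M(\gamma)$. Forgetting degrees, we obtain isomorphisms of representations of the finite group $A_x$:
\[
H^*(X_x)\simeq\bigoplus_Y H_c^*(Y_x)\simeq\bigoplus_Y H_*(Y_x)\simeq\bigoplus_Y H_*(Y_x^h)=H_*(X_x^h).\qedhere
\]
\end{proof}

We turn to the Springer correspondence. Put $n=\dim\fm$, let $\fm_\rs$ be the regular semisimple locus, and define
\[
\tm=\{(y,mB)\in\fm\times X: y\in\Ad(m)\fb\},\qquad p(y,mB)=y,
\]
\[
K=Rp_*\C,\qquad S=K|_{\cN}[2\nu].
\]
The stalk of $K$ at $x\in\cN$ is $H^*(X_x)$. Unless stated otherwise, morphisms of complexes are taken in the ordinary, non-equivariant, derived category. The classical correspondence takes the following form.

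\begin{thm}[Lusztig \cite{Lu1}, Borho--MacPherson \cite{BM}]\label{thm:BM}
Suppose that $M$ is connected. Then $K[n]$ is perverse and is the intermediate extension of its restriction to $\fm_\rs$. The complex $S$ is perverse, semisimple and Verdier self-dual. Restriction to $\cN$ is an isomorphism $\End(K)\to\End(S)$.
\end{thm}

For general $M$, write $X^0$ for the variety of Borel subgroups of $M^0$. The map $mB\mapsto(mM^0,mBm^{-1})$ is an $M$-equivariant isomorphism
\begin{equation}\label{eq:product}
X\simeq\pi_0(M)\times X^0.
\end{equation}
So $K$ is a direct sum of copies of the corresponding complex for $M^0$, and \emph{the conclusions of Theorem~\ref{thm:BM} hold for $M$ as well}.

Let $\varepsilon$ be the character by which $W_M$ acts on the product of the positive roots of $M^0$, viewed as a polynomial on $\ft=\mathrm{Lie}\,T$. It extends the sign character of the Weyl group of $M^0$ and does not depend on $B$.

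\begin{lem}\label{lem:springer}
The group $W_M$ acts on $H^*(X_x)$, commuting with $A_x$. The formula
\[
\tau(x,\rho)=\varepsilon\otimes\Hom_{A_x}\bigl(\rho,H^{d(x)}(X_x)\bigr)
\]
gives a bijection onto $\Irr W_M$ from the set of $M$-conjugacy classes of pairs $(x,\rho)$ for which $\rho$ occurs in $H^{d(x)}(X_x)$.
\end{lem}

\begin{proof}
Put $\ft_\rs=\ft\cap\fm_\rs$. The map $(mT,y)\mapsto(\Ad(m)y,mB)$ identifies $M/T\times\ft_\rs$ with $p^{-1}(\fm_\rs)$. The action
\[
w\cdot(mT,y)=(mw^{-1}T,\,wy)
\]
commutes with $M$ and makes this space a principal $W_M$-bundle over $\fm_\rs$. So every endomorphism of $K|_{\fm_\rs}$ is uniquely a sum $\sum_{w\in W_M}f_w\,w$, with each $f_w$ a locally constant function on $M/T\times\ft_\rs$. It is $M$-equivariant exactly when the $f_w$ are $M$-invariant. Since $\ft_\rs$ is connected, this means that they are constant.

The equivariant morphisms between $M$-equivariant perverse sheaves are the morphisms fixed by $\pi_0(M)$. Theorem~\ref{thm:BM} gives isomorphisms
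\[
\End(K|_{\fm_\rs})\longleftarrow\End(K)\longrightarrow\End(S)
\]
which commute with $\pi_0(M)$. Hence the equivariant endomorphism algebra of $S$ is $\C[W_M]$. Averaging projections over $\pi_0(M)$ shows that $S$ is also semisimple as an equivariant perverse sheaf.

The simple equivariant perverse sheaves on $\cN$ are the intersection complexes $\IC(x,\rho)$, indexed by the $M$-conjugacy classes of pairs $(x,\rho)$. Write
\[
S=\bigoplus_{(x,\rho)}V_{x,\rho}\otimes\IC(x,\rho).
\]
Then $\C[W_M]=\prod\End(V_{x,\rho})$, so the non-zero $V_{x,\rho}$ are the irreducible representations of $W_M$, each appearing once. Take the stalk at $x$ in degree $-\dim(M\cdot x)$. By the support condition for intersection complexes, only the orbit of $x$ contributes, and
\[
H^{d(x)}(X_x)=\bigoplus_\rho V_{x,\rho}\otimes\rho.
\]
Thus $\tau(x,\rho)=\varepsilon\otimes V_{x,\rho}$.
\end{proof}

It remains to compare $H^*(X_x)$ with $H^{d(x)}(X_x)$. The key is the next lemma. In its proof, certain cohomology groups are confined to a range of degrees too narrow to hold the cohomology of the flag variety.

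\begin{lem}\label{lem:orth}
Suppose that $M$ is connected, and that $\cF=\IC(x,\rho)$ is not a summand of $S$. Then
\[
\Hom(\cF,S[k])=0=\Hom(S,\cF[k])\qquad\text{for all }k\in\mathbb Z.
\]
\end{lem}

\begin{proof}
Extend $\cF$ by zero to $\fm$, and put
\[
E^i=H^i_c(\fm,\cF\otimes K)=H^i_c(\tm,p^*\cF).
\]
As $S$ is self-dual, Verdier duality gives $\Hom(\cF,S[k])=(E^{2\nu-k})^*$. This vanishes for $k<0$ because $\cF$ and $S$ are perverse. It vanishes for $k=0$ because $S$ is semisimple and does not contain $\cF$. So $E^i=0$ for $i\geq2\nu$.

The map $\delta\colon\fm\times\fm\to\fm$, $(y,z)\mapsto y-z$, is affine. By (C), the complex $R\delta_!(\cF\boxtimes K[n])$ lies in perverse degrees $\geq0$, so its stalks lie in degrees $\geq-n$. Its stalk at $0$ has cohomology $E^{j+n}$ in degree $j$. So $E^i=0$ for $i<0$.

Let $r\colon\tm\to X$ be the projection. The sheaves $R^br_!\,p^*\cF$ are $M$-equivariant, and $X$ is homogeneous and simply connected. They are therefore constant, with fibres $V^b$ say. The Leray spectral sequence reads
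\[
H^a(X)\otimes V^b\Longrightarrow E^{a+b},\qquad 0\leq a\leq2\nu.
\]
Suppose that some $V^b$ is non-zero, and let $b_0\leq b_1$ be the least and greatest such $b$. No differential enters or leaves the corners $(0,b_0)$ and $(2\nu,b_1)$, so $E^{b_0}\neq0$ and $E^{2\nu+b_1}\neq0$. This forces $b_0\geq0>b_1$, a contradiction.

Hence all the $E^i$ vanish, which proves the first equality. The second follows by applying the first to the Verdier dual of $\cF$.
\end{proof}

\begin{lem}\label{lem:top}
For any $M$, an irreducible representation of $A_x$ which occurs in $H^*(X_x)$ occurs in $H^{d(x)}(X_x)$.
\end{lem}

\begin{proof}
Suppose first that $M$ is connected. Say that $\IC(x,\rho)$, and the corresponding local system on $M\cdot x$, have \emph{type 1} if $\IC(x,\rho)$ is a summand of $S$, and \emph{type 2} otherwise. By the proof of Lemma~\ref{lem:springer}, type 1 means that $\rho$ occurs in $H^{d(x)}(X_x)$.

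Let $\cD_i$ be the triangulated category generated by the $\IC(x,\rho)$ of type $i$. It consists of the complexes whose perverse cohomology has all its composition factors of type $i$. Let $\cD$ be the category generated by both types. By Lemma~\ref{lem:orth} there are no non-zero morphisms between $\cD_1$ and $\cD_2$ in either direction. The sums $C_1\oplus C_2$ with $C_i\in\cD_i$ are therefore closed under cones, and so they exhaust $\cD$.

Let $j\colon\cO\to\cN$ be the inclusion of an orbit, and let $L$ be a local system of type 1 on $\cO$. The complex $j_!L$ lies in $\cD$, since its perverse cohomology is equivariant. It is indecomposable, since $\End(j_!L)=\End(L)=\C$. So it lies in $\cD_1$ or in $\cD_2$. The non-zero map $j_!L[\dim\cO]\to\IC(L)$ shows that
\begin{equation}\label{eq:shriek}
j_!L\in\cD_1.
\end{equation}

We claim that for $C\in\cD_1$, the ordinary cohomology sheaves of $C$ have only constituents of type 1 on every orbit. We use induction on the number of orbits in the support of $C$. Choose an orbit $\cO$ which is open in the support. On $\cO$ the ordinary and perverse cohomology sheaves agree up to shift, so the claim holds there. By \eqref{eq:shriek}, $j_!j^*C\in\cD_1$. The cone of $j_!j^*C\to C$ then lies in $\cD_1$, has smaller support, and agrees with $C$ away from $\cO$. This proves the claim, and the case $C=S$ is the lemma for connected $M$.

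In general, the kernel of $A_x\to\pi_0(M)$ is $A_x^0=\pi_0(Z_{M^0}(x))$. By \eqref{eq:product},
\[
H^i(X_x)\simeq\C[\pi_0(M)]\otimes H^i(X^0_x),
\]
which is a direct sum of copies of $\Ind_{A_x^0}^{A_x}H^i(X_x^0)$. By Frobenius reciprocity, $\rho$ occurs in $H^i(X_x)$ if and only if $\rho|_{A_x^0}$ has a constituent in common with $H^i(X^0_x)$. The lemma for $M$ thus follows from the lemma for $M^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reduce}(1) defines a map $\fQ(G)_\hl\to T/W^\fs$. Its fibre over the orbit of $t$ is the set of $M$-conjugacy classes of Reeder parameters $(\phi_t\cdot\gamma,\rho)$. By Lemmas~\ref{lem:reduce}(2), \ref{lem:fixed} and~\ref{lem:top}, a representation $\rho$ occurs in $H_*(\bB^\Phi)$ if and only if it occurs in $H^{d(x)}(X_x)$. By Lemma~\ref{lem:springer} and \eqref{eq:WM}, the fibre is therefore in bijection with $\Irr W^\fs(t)$. We obtain the bijection
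\[
\fQ(G)_\hl\longrightarrow(T\q W^\fs)_2,\qquad(\phi_t\cdot\gamma,\ \rho)\longmapsto(t,\ \tau(x,\rho)).
\]

Two choices were made: the point $t$ in its orbit, and the Borel subgroup $B$. Let $g\in N_G(T)$ represent $w\in W^\fs$. Conjugation by $g$ carries the construction for $(t,B)$ to the construction for $(wt,gBg^{-1})$. It changes neither the class of $(\Phi,\rho)$ nor the class of $(t,\tau)$. Such elements $g$ permute the possible pairs $(t,B)$ transitively, because $N_{M^0}(T)$ is transitive on the choices of $B$. So the bijection is canonical. The second assertion follows from \eqref{eq:kinds}.
\end{proof}

The bijection has the properties prescribed in \cite[\S4]{ABP}. By construction $\Phi(\Frob,1)=t$ and $\Phi\bigl(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\bigr)=\exp x$. Further, the action of $W_{M^0}$ preserves each component of $\tm$, so $H^{d(x)}(X_x)$ contains $\Ind_{A_x^0}^{A_x}H^{d(x)}(X_x^0)$ as a representation of $A_x\times W_{M^0}$. Hence the restriction of $\tau(x,\rho)$ to $W_{M^0}$ contains a classical Springer representation $\tau(x,\varrho)$, with $\varrho$ a constituent of $\rho|_{A_x^0}$.

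\section{Examples}

\textsc{Example 1.} \emph{The ordinary quotient.} Let $\gamma$ and $\rho$ be trivial. Then $X_0=X$, and $W_M$ acts on $H^*(X)=H^*(M/T)$ by right translation. The $M$-invariants in degree $2\nu$ are spanned by the product of the Chern classes of the positive roots, on which $W_M$ acts by $\varepsilon$. So $\tau(0,1)$ is trivial, and the parameters $(\phi_t,1)$ correspond to the standard copy of $T/W^\fs$ in $(T\q W^\fs)_2$.

\bigskip

\noindent\textsc{Example 2.} \emph{Disconnected centralizers.} Suppose that $M^0=T$. Then $\cN=\{0\}$, and $X$, $A_0$ and $W_M$ all coincide with the finite group $M/T$. The space $H^0(X)$ is its two-sided regular representation. So every $\rho$ occurs, and $\tau(0,\rho)$ is the contragredient of $\rho$.

This happens in the example of type $\mathrm G_2$ in \cite[\S6]{ABP}. There $Z_G(\hl)=(\SL(2,\C)\times\SL(2,\C))/\{\pm1\}$, and we take $t$ to be the class of $(\mathrm{diag}(i,-i),\mathrm{diag}(i,-i))$. The group $M/T$ has order $2$, and its non-trivial character gives the isolated parameter $(\phi_t,\mathrm{sgn})$ found there.

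\end{document}
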